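\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\HC}{\mathcal H^c_r}
\newcommand{\Q}{\mathcal Q_q(n,r)}
\newcommand{\D}{\mathcal D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ad}{{A^\star}}
\newcommand{\Bd}{{B^\star}}
\newcommand{\Cd}{{C^\star}}
\newcommand{\Md}{{M^\star}}
\newcommand{\Xd}{{X^\star}}
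\newcommand{\Mnr}{M_n(\NN|\NN_2)_r}
\newcommand{\qn}[1]{[\![#1]\!]}
\allowdisplaybreaks[1]

\title[Complete multiplication formulas]{Complete multiplication formulas in queer $q$-Schur superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{queer $q$-Schur superalgebra, Hecke--Clifford superalgebra, structure constants, lattice paths, stabilisation}

\begin{document}

\begin{abstract}
Du, Gu, Li and Wan computed the product of an even generator with any standard basis element of the queer $q$-Schur superalgebra $\Q$. For the odd generators their formulas are complete under a commutation hypothesis, the SDP condition, and otherwise contain an undetermined tail. We determine these products for every basis element. Each coefficient is a single product of explicit weights, read off from a lattice path through the labelling matrix. By superposing paths we then obtain a formula for all structure constants of $\Q$.

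As an application, we prove that the structure constants stabilise in the sense of Beilinson--Lusztig--MacPherson. This gives a superalgebra over $\ZZ[q,q^{-1}]$ which maps onto every $\Q$, compatibly with the standard bases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $q$-Schur algebra has a basis indexed by matrices, and a Chevalley generator acts on this basis by moving one unit between two adjacent rows. Beilinson, Lusztig and MacPherson (BLM) \cite{BLM} found these multiplication formulas by counting flags. They deduced that the structure constants stabilise as the diagonal entries grow, and so arrived at their realisation of quantum $\mathfrak{gl}_n$. For $q$-Schur superalgebras of type $\mathfrak{gl}_{m|n}$, analogous formulas can be proved inside the Hecke algebra \cite{DGZ}.

The queer $q$-Schur superalgebra $\Q$ comes from Olshanski's duality \cite{Ol}. Du and Wan \cite{DW} gave it a standard basis $\{\phi_\Ad\}$ indexed by pairs of matrices $\Ad=(A^0|A^1)$. Du, Gu, Li and Wan \cite{DGLW1} computed $\phi_\Xd\phi_\Ad$ for the even generators $\phi_\Xd$. For the odd generators, labelled by
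\begin{equation}\label{odd}
(\la-E_{h,h}|E_{h,h}),\quad(\la-E_{h+1,h+1}|E_{h,h+1}),\quad(\la-E_{h,h}|E_{h+1,h}),
\end{equation}
they computed the product under the SDP condition, which requires certain lower left corners of $A^0+A^1$ to vanish. For a general $\Ad$, \cite[Ths.~6.2--6.4]{DGLW1} give an explicit ``head'' plus a ``tail'' with unknown coefficients.

The heads suffice for the realisation of the quantum queer supergroup in \cite{DGLW2}, whose introduction records that the odd formulas remain incomplete. The case $q=1$ is treated in \cite{GLL}. Over $\mathbb Q(q^{1/2})$, the regular module is constructed by differential operators in \cite{DLZ} and is studied further in \cite{Li}. Integral forms and their presentations are the subject of \cite{CLZ,FS}. To our knowledge, the tails have not been determined in general.

This paper has three main results.
\begin{enumerate}
\item We compute $\phi_\Xd\phi_\Ad$ for each $\Xd$ in \eqref{odd} and \emph{every} $\Ad$ (Theorem \ref{main1}). The same formula covers the even and odd basis elements attached to all negative roots. Each coefficient is one product of entries of Table 1, so no cancellation occurs. It follows that the SDP condition is also necessary for the tail in \cite[Th.~6.2]{DGLW1} to vanish (Corollary \ref{SDP}).
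\item We give a formula for $\phi_\Bd\phi_\Ad$ with \emph{both} $\Bd$ and $\Ad$ arbitrary (Theorem \ref{main2}). Each structure constant is a normalised finite sum of products of the same weights.
\item We prove the BLM stabilisation property for $\Q$ and construct the resulting integral superalgebra (Theorem \ref{main3}). See \cite[\S8]{DGLW1} for the role of this property in type $A$.
\end{enumerate}
For comparison, the structure constants of the ordinary $q$-Schur algebra are described through the quantum coordinate algebra in \cite{Br}.

Our approach avoids commuting Clifford generators past double coset representatives. We write the element defining $\phi_\Ad$ as a tensor product of $q$-symmetric tensors, one for each column of $\Ad$. We then realise a generator by braiding one extra tensor factor across this product. The successive states of the extra factor form a path, and only a one-column calculation remains. The operators so obtained are a version of Olshanski's $L$-operators \cite{Ol}, and expanding such operators over paths is standard for vertex models; see, e.g., \cite{BW}. Tensor products of queer $q$-symmetric powers appear in \cite{CW,BDK,DLZ}, and the product we use on symmetric tensors is a quantum shuffle product \cite{Ro}. What we add is the exact action of all the $L$-operators on the Du--Wan basis (Theorem \ref{path}) and its consequences.

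The paper is arranged as follows. In \S2 we factorise the standard basis into columns, and in \S3 we prove the commutation relations we need. Paths and weights are introduced in \S4. The multiplication formulas are proved in \S5 and compared with \cite{DGLW1} in \S6. The last section treats stabilisation.

\medskip
{\bf Some notation.} Let $\sZ=\ZZ[q,q^{-1}]$, with $q$ an indeterminate, and let $\NN_2=\{0,1\}$. For $a\in\ZZ$, the following elements lie in $\sZ$:
\[
\eta=q-1,\qquad \qn a=\frac{q^a-1}{q-1},\qquad \qn a_{q^2}=\frac{q^{2a}-1}{q^2-1},\qquad \langle a\rangle=\frac{\qn a\qn{a+1}}{\qn2}.
\]
For $a\geq0$ put $\qn a!=\qn1\cdots\qn a$. We write $\wp$ for parity, and $\chi(P)$ is $1$ or $0$ according as $P$ is true or false. The set of compositions of $r$ with $n$ parts is $\Lambda(n,r)$. For $\la\in\ZZ^n$ we put $\widetilde\la_i=\la_1+\cdots+\la_i$, and we also view $\la$ as a diagonal matrix. The $E_{i,j}$ are matrix units, and $|A|$ is the sum of the entries of $A$.

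\section{The queer $q$-Schur superalgebra and the tensor space}

The Hecke--Clifford superalgebra $\HC$ over $\sZ$ has even generators $T_1,\dots,T_{r-1}$ and odd generators $c_1,\dots,c_r$. The $T_k$ satisfy the braid relations, and
\begin{equation}\label{HC}
\begin{gathered}
(T_k-q)(T_k+1)=0,\qquad c_k^2=-1,\qquad c_kc_l=-c_lc_k\ \ (k\ne l),\\
c_lT_k=T_kc_l\ \ (l\ne k,k+1),\qquad c_{k+1}T_k=T_kc_k,\qquad c_kT_k=(T_k-\eta)c_{k+1}+\eta c_k.
\end{gathered}
\end{equation}
The elements $T_wc_1^{\sigma_1}\cdots c_r^{\sigma_r}$ ($w\in\fS_r$, $\sigma_k\in\NN_2$) form a basis. For a composition $\la$, let $x_\la=\sum_{w\in\fS_\la}T_w$, and let $\D_\la$ be the set of shortest representatives of the cosets $\fS_\la w$. The \emph{queer $q$-Schur superalgebra} is
\[
\Q=\mathrm{End}_{\HC}\Big(\bigoplus_{\la\in\Lambda(n,r)}x_\la\HC\Big).
\]
As in \cite{DW,DGLW1}, endomorphisms commute with the right action without signs.

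By a \emph{pair} we mean $\Ad=(A^0|A^1)=(a^0_{i,j}|a^1_{i,j})$, where $A^0$ and $A^1$ are matrices of the same size over $\NN$ and $\NN_2$, respectively. Its \emph{base} is $A=A^0+A^1=(a_{i,j})$, with row and column sum vectors $\ro(A)$ and $\co(A)$. We call $a^1_{i,j}$ the parity of the cell $(i,j)$, and put $\wp(\Ad)=|A^1|\bmod 2$. Let $\Mnr$ be the set of $n\times n$ pairs with $|A|=r$. The \emph{column order} on cells runs down column 1, then down column 2, and so on.

Let $\Ad\in\Mnr$. List the $a_{i,j}$ in column order as $\nu=(\nu_1,\dots,\nu_{n^2})$, and the $a^1_{i,j}$ as $(\alpha_1,\dots,\alpha_{n^2})$. Distribute $1,\dots,r$ among the cells row by row, with $a_{i,j}$ numbers in the cell $(i,j)$. Reading them in column order gives the values $d_A(1),\dots,d_A(r)$ of a permutation $d_A\in\D_{\ro(A)}\cap\D_{\co(A)}^{-1}$. With $c_{q,i,j}=\sum_{k=i}^jq^{j-k}c_k$, set
\[
c_\Ad=(c_{q,1,\widetilde\nu_1})^{\alpha_1}(c_{q,\widetilde\nu_1+1,\widetilde\nu_2})^{\alpha_2}\cdots,\qquad
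T_\Ad=x_{\ro(A)}T_{d_A}c_\Ad\sum_{d\in\D_\nu\cap\fS_{\co(A)}}T_d.
\]

\begin{prop}[{\cite[Prop.~5.2, Th.~5.3]{DW}}]\label{basis}
The rule $\phi_\Ad(x_\mu h)=\delta_{\mu,\co(A)}T_\Ad h$, for $h\in\HC$, defines an element of $\Q$ of parity $\wp(\Ad)$. The $\phi_\Ad$ with $\Ad\in\Mnr$ form a $\sZ$-basis of $\Q$.
\end{prop}

Write $\phi_\Bd\phi_\Ad=\sum_\Md\gamma^\Md_{\Bd,\Ad}\phi_\Md$. This product is zero unless $\co(B)=\ro(A)$, in which case
\begin{equation}\label{gamma}
\phi_\Bd(T_\Ad)=\sum_\Md\gamma^\Md_{\Bd,\Ad}T_\Md.
\end{equation}
This is an identity in $\HC$. The structure constants over any other ground ring are therefore obtained by specialising $q$.

Fix $N\geq n$; we shall need $N=n$ and $N=2n$. A \emph{letter} is one of the symbols $i,\bar i$ with $1\le i\le N$. Both have \emph{index} $|i|=|\bar i|=i$. We put $\wp(i)=0$, $\wp(\bar i)=1$ and $\bar{\bar i}=i$. Let $V$ be the free $\sZ$-supermodule with basis $\{v_s\}$ indexed by the letters. We also write
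\[
v_i=v_i^0=y_i,\qquad v_{\bar i}=v_i^1=\xi_i.
\]
Tensor products of these vectors are called \emph{words}. We identify $\bigoplus_{\la\in\Lambda(N,r)}x_\la\HC$ with $V^{\otimes r}$ by matching bases:
\[
x_\la T_dc_1^{\sigma_1}\cdots c_r^{\sigma_r}=v_{i_1}^{\sigma_1}\otimes\cdots\otimes v_{i_r}^{\sigma_r},\qquad\text{where }d\in\D_\la\text{ and }\widetilde\la_{i_k-1}<d(k)\le\widetilde\la_{i_k}.
\]

\begin{lem}\label{action}
For $u\in V^{\otimes(k-1)}$ and homogeneous $w$, we have
\[
(u\otimes v_j^\sigma\otimes w)c_k=(-1)^{\sigma+\wp(w)}u\otimes v_j^{1-\sigma}\otimes w.
\]
The generator $T_k$ acts only on the factors $k$ and $k+1$, by the operator $T$ given by
\begin{align*}
(y_i\otimes v_j^\sigma)T&=q^{\chi(j\le i)}v_j^\sigma\otimes y_i+\chi(j<i)\,\eta\,v_i^\sigma\otimes y_j,\\
(\xi_i\otimes v_j^\sigma)T&=(-1)^\sigma\big(q^{\chi(j<i)}v_j^\sigma\otimes\xi_i-\chi(i<j)\,\eta\,v_i^\sigma\otimes\xi_j+\eta\,v_i^{1-\sigma}\otimes y_j\big).
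\end{align*}
\end{lem}

\begin{proof}
The first assertion follows from the Clifford relations. Since $T_k$ commutes with $c_l$ for $l\ne k,k+1$, moving it to the left of $c_1^{\sigma_1}\cdots c_r^{\sigma_r}$ affects only $c_k^{\sigma_k}c_{k+1}^{\sigma_{k+1}}$. So we may take $r=2$. The formula for $y_i\otimes y_j$ is the usual action on a $q$-permutation module. The formula for $\xi_i\otimes y_j$ follows from $c_1T_1=(T_1-\eta)c_2+\eta c_1$. The two formulas with $\sigma=1$ then follow from $c_2T_1=T_1c_1$.
\end{proof}

Let $\Gamma^m=\{u\in V^{\otimes m}\mid uT_k=qu\text{ for }1\le k<m\}$ and $\Gamma=\bigoplus_{m\ge0}\Gamma^m$. For $u_i\in\Gamma^{m_i}$, define
\begin{equation}\label{shuffle}
u_1u_2\cdots u_l=(u_1\otimes\cdots\otimes u_l)\sum_{d\in\D_{(m_1,\dots,m_l)}}T_d=\frac{(u_1\otimes\cdots\otimes u_l)\,x_{(m_1+\cdots+m_l)}}{\qn{m_1}!\cdots\qn{m_l}!}.
\end{equation}
The last expression shows that this is an associative product on $\Gamma$. Put $y_i^{(a)}=y_i^{\otimes a}=y_i^a/\qn a!$ for $a\ge0$, and $y_i^{(a)}=0$ for $a<0$. Let
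\[
g_i(a,\alpha)=y_i^{(a-\alpha)}\xi_i^\alpha\qquad(\alpha\in\NN_2).
\]
Since $(y_i\otimes\xi_i)T=q\,\xi_i\otimes y_i$, we have
\begin{equation}\label{gc}
g_i(a,1)=y_i^{\otimes a}c_{q,1,a}.
\end{equation}

\begin{lem}\label{columns}
For $N=n$ and $\Ad\in\Mnr$,
\begin{equation}\label{TA}
T_\Ad=\bigotimes_{k=1}^n\ g_1(a_{1,k},a^1_{1,k})\,g_2(a_{2,k},a^1_{2,k})\cdots g_N(a_{N,k},a^1_{N,k}).
\end{equation}
\end{lem}

\begin{proof}
By the description of $d_A$, the element $x_{\ro(A)}T_{d_A}$ is the tensor product of the $y_i^{\otimes a_{i,k}}$ in column order. By \eqref{gc}, multiplying by $c_\Ad$ replaces each of them by $g_i(a_{i,k},a^1_{i,k})$. No sign arises, because the factors of $c_\Ad$ act on successive blocks from left to right. Finally, the sum over $\D_\nu\cap\fS_{\co(A)}$ is the product, over the columns, of the sums in \eqref{shuffle}.
\end{proof}

For an $N\times n$ pair $\Ad$ we take \eqref{TA} as the definition of $T_\Ad$. Adjoining zero columns and using Proposition \ref{basis}, we see that the $T_\Ad$ with given column sums are linearly independent.

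\section{Some commutation relations in the tensor space}

\begin{lem}\label{rel}
{\rm(1)} The element $g_i(a,\alpha)$ commutes with $y_i$ and $\xi_i$, and
\begin{gather*}
y_ig_i(a,\alpha)=\qn{a+1-\alpha}g_i(a+1,\alpha),\\
\xi_ig_i(a,0)=g_i(a+1,1),\qquad \xi_ig_i(a,1)=-\eta\langle a\rangle g_i(a+1,0).
\end{gather*}
{\rm(2)} If $l<i$, then
\begin{align*}
v_i^\sigma g_l(a,0)&=q^ag_l(a,0)v_i^\sigma,\\
v_i^\sigma g_l(a,1)&=(-1)^\sigma q^{a-1}\big(g_l(a,1)v_i^\sigma+(q^a-1)g_l(a,0)v_i^{1-\sigma}\big).
\end{align*}
\end{lem}

\begin{proof}
We have $v_sv_t=(v_s\otimes v_t)(1+T)$. Lemma \ref{action} gives, for $l<i$,
\[
y_i\xi_i=\xi_iy_i,\qquad \xi_i^2=-\eta y_i^{(2)},\qquad v_i^\sigma y_l=q\,y_lv_i^\sigma,\qquad v_i^\sigma\xi_l=(-1)^\sigma(\xi_lv_i^\sigma+\eta\,y_lv_i^{1-\sigma}).
\]
Both assertions follow, since $y_i^{(a)}=y_i^a/\qn a!$ and $\eta\qn a=q^a-1$.
\end{proof}

For letters $s,t$, define linear operators $L_{s,t}$ on $V^{\otimes m}$ by
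\begin{equation}\label{L}
(v_s\otimes u)T_1T_2\cdots T_m=\sum_tL_{s,t}(u)\otimes v_t.
\end{equation}
By Lemma \ref{action}, their only nonzero values on the basis of $V$ are
\begin{equation}\label{LV}
\begin{aligned}
L_{i,i}(v_j^\sigma)&=q^{\chi(j\le i)}v_j^\sigma,& L_{\bar i,\bar i}(v_j^\sigma)&=(-1)^\sigma q^{\chi(j<i)}v_j^\sigma,\\
L_{i,j}(v_j^\sigma)&=\eta\,v_i^\sigma\quad(i>j),\qquad& L_{\bar i,\bar j}(v_j^\sigma)&=-(-1)^\sigma\eta\,v_i^\sigma\quad(i<j),\\
L_{\bar i,j}(v_j^\sigma)&=(-1)^\sigma\eta\,v_i^{1-\sigma}.
\end{aligned}
\end{equation}
We order the letters by
\[
\bar1\prec\bar2\prec\cdots\prec\bar N\prec N\prec\cdots\prec2\prec1,
\]
and note that
\begin{equation}\label{interval}
s\preceq e\preceq t\implies |e|\ge\min(|s|,|t|).
\end{equation}

\begin{lem}\label{Lprop}
{\rm(1)} The operator $L_{s,t}$ commutes with each $T_k$, and $L_{s,t}(uc_k)=(-1)^{\wp(t)}L_{s,t}(u)c_k$.

{\rm(2)} We have $L_{s,t}=0$ unless $s\preceq t$, and
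\[
L_{s,t}(u\otimes w)=\sum_{s\preceq e\preceq t}L_{s,e}(u)\otimes L_{e,t}(w).
\]
The $L_{s,t}$ preserve $\Gamma$, and the same rule holds for the product in $\Gamma$.

{\rm(3)} If $s\ne t$, then $L_{s,t}$ kills every word with no letter of index $|t|$.

{\rm(4)} The operators $L_{i,i}$ and $L_{\bar i,\bar i}$ multiply $g_l(a,\alpha)$ by $q^{a\chi(l\le i)}$ and $(-1)^\alpha q^{a\chi(l<i)}$, respectively.
\end{lem}

\begin{proof}
For $Y=T_1\cdots T_m$ we have $T_{k+1}Y=YT_k$ and $c_{k+1}Y=Yc_k$. This gives (1), the sign coming from Lemma \ref{action}. Applying $Y$ in two stages gives the rule in (2), with $e$ running over all letters. Together with \eqref{LV}, this proves the vanishing in (2), as well as (3) and (4). The statements about $\Gamma$ follow from (1) and \eqref{shuffle}.
\end{proof}

The next two lemmas treat $L_{s,t}$ for $|s|\ge|t|$ and for $|s|<|t|$, respectively.

\begin{lem}\label{up}
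We have $L_{\bar j,j}\,g_j(a,0)=\eta\,g_j(a,1)$ and $L_{\bar j,j}\,g_j(a,1)=-\eta\qn a_{q^2}g_j(a,0)$. If $s$ has index $i>j$ and parity $\sigma$, then
\begin{align*}
L_{s,j}\,g_j(a,0)&=\eta q^{a-1}g_j(a-1,0)v_i^\sigma,\\
L_{s,j}\,g_j(a,1)&=(-1)^\sigma\eta q^{a-1}\big(g_j(a-1,1)v_i^\sigma+q^{a-1}g_j(a-1,0)v_i^{1-\sigma}\big).
\end{align*}
\end{lem}

\begin{proof}
Lemma \ref{Lprop}(2) and \eqref{LV} give $L_{\bar j,j}(y_j^{\otimes a})=\eta\,y_j^{\otimes a}c_{q,1,a}$. The first two formulas now follow from \eqref{gc}, Lemma \ref{Lprop}(1) and $c_{q,1,a}^2=-\qn a_{q^2}$.

Likewise, $L_{s,j}(y_j^{\otimes a})$ is $\eta q^{a-1}$ times the sum of the $a$ words obtained by replacing one $y_j$ by $v_i^\sigma$. That sum is $y_j^{(a-1)}v_i^\sigma$, which proves the third formula. Hence
\begin{align*}
L_{s,j}(y_j^{(a-1)}\xi_j)&=L_{s,s}(y_j^{(a-1)})L_{s,j}(\xi_j)+L_{s,j}(y_j^{(a-1)})L_{j,j}(\xi_j)\\
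&=\eta q^{a-1}\big((-1)^\sigma y_j^{(a-1)}v_i^{1-\sigma}+y_j^{(a-2)}v_i^\sigma\xi_j\big).
\end{align*}
Now reorder $v_i^\sigma\xi_j$ by Lemma \ref{rel}(2), and use $1+\eta\qn{a-1}=q^{a-1}$.
\end{proof}

Define $\partial_t:\Gamma^m\to\Gamma^{m-1}$ by $u=\sum_t\partial_t(u)\otimes v_t$, with $\partial_t(1)=0$. For $u\in\Gamma^m$ we have $v_su=(v_s\otimes u)(1+T_1+T_1T_2+\cdots+T_1\cdots T_m)$. Separating the last summand gives
\begin{equation}\label{Leibniz}
\partial_t(v_su)=v_s\,\partial_t(u)+L_{s,t}(u).
\end{equation}
Let $\Gamma_{>l}$ consist of the elements of $\Gamma$ which involve only letters of index greater than $l$.

\begin{lem}\label{down}
Fix a letter $t$ of index $j$ and parity $\tau$. For homogeneous $u\in\Gamma$, put
\[
\nabla^0u=\partial_tu,\qquad\nabla^1u=(-1)^{\wp(u)+\tau}\partial_{\bar t}u.
\]
Let $l<j$, and let $u\in\Gamma_{>l}$ and $w\in\Gamma_{>j}$ be homogeneous. Then:
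\begin{enumerate}
\item $L_{\bar l,t}(u)=\eta(\xi_l\nabla^0u+y_l\nabla^1u)$.
\item $\nabla^\sigma(g_l(a,0)u)=g_l(a,0)\nabla^\sigma u$, and
\[
\nabla^\sigma(g_l(a,1)u)=(-1)^\sigma q\,g_l(a,1)\nabla^\sigma u+(q^a-1)g_l(a,0)\nabla^{1-\sigma}u.
\]
\item $\nabla^\sigma(g_j(a,\alpha)w)=(-1)^{\tau\wp(w)}\cdot\begin{cases}(-1)^{\sigma(1+\alpha)}q^\alpha g_j(a-1,\alpha)w,&\text{if }\sigma=\tau;\\(-1)^\sigma\alpha\,g_j(a-1,0)w,&\text{if }\sigma\ne\tau.\end{cases}$
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $u\in\Gamma^m$ with $m\ge1$. The difference $f$ of the two sides lies in $\Gamma^m$. Each of its words has exactly one letter of index $l$, and all its other letters have larger index. Write $f=f_1+\cdots+f_m$ according to the position of that letter.

We first show that $f_m=0$. We have $L_{\bar l,t}(u)=\sum_{e,b}L_{\bar l,e}(\partial_bu)\otimes L_{e,t}(v_b)$, and the last factor has index $l$ only when $e=\bar l$ and $|b|=j$. On $\Gamma_{>l}$, the operator $L_{\bar l,\bar l}$ acts as the parity sign. So \eqref{LV} yields
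\[
\partial_{\bar l}L_{\bar l,t}(u)=(-1)^{\wp(u)+\tau}\eta\,\partial_tu,\qquad \partial_lL_{\bar l,t}(u)=(-1)^{\wp(u)+\tau}\eta\,\partial_{\bar t}u.
\]
By \eqref{Leibniz}, the right hand side of (1) has the same images under $\partial_{\bar l}$ and $\partial_l$. Thus $f_m=0$.

Suppose that $f_{k+1}=0$. By Lemma \ref{action}, the part of $fT_k$ with the letter of index $l$ in position $k+1$ is obtained from $f_k$ by a signed interchange of two factors. This part equals $qf_{k+1}=0$, so $f_k=0$. Hence $f=0$.

(2) Since $L_{l,t}=L_{l,\bar t}=0$, \eqref{Leibniz} shows that $\nabla^\sigma$ commutes with left multiplication by $y_l$, and so with left multiplication by $y_l^{(a)}$. Assertion (1) for $\bar t$ reads
\[
(-1)^{\wp(u)+\tau}L_{\bar l,\bar t}(u)=\eta(\xi_l\nabla^1u-y_l\nabla^0u).
\]
Combining this with (1) and \eqref{Leibniz}, we obtain
\[
\nabla^\sigma(\xi_lu)=(-1)^\sigma q\,\xi_l\nabla^\sigma u+\eta\,y_l\nabla^{1-\sigma}u.
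\]
Now multiply on the left by $y_l^{(a-1)}$.

(3) By \eqref{Leibniz}, Lemma \ref{Lprop} and induction on $a$,
\[
\partial_j(g_j(a,\alpha)w)=q^\alpha g_j(a-1,\alpha)w,\qquad \partial_{\bar j}(g_j(a,\alpha)w)=(-1)^{\wp(w)}\alpha\,g_j(a-1,0)w.
\]
The operator $\nabla^\sigma$ gives the first expression if $\sigma=\tau$ and the second otherwise, in each case multiplied by $(-1)^{\sigma(\alpha+\wp(w)+\tau)}$.
\end{proof}

\section{Paths and their weights}

\begin{defn}\label{weight}
Let $\Ad$ and $\Md$ be $N\times n$ pairs. A \emph{path} from $s$ to $t$ is a chain of letters $s=s_0\preceq s_1\preceq\cdots\preceq s_n=t$. It \emph{turns} in column $k$ if $s_{k-1}\ne s_k$. It \emph{carries $\Ad$ to $\Md$} if, for all $l$ and $k$,
\begin{equation}\label{carry}
m_{l,k}=a_{l,k}+\delta_{l,|s_{k-1}|}-\delta_{l,|s_k|},\qquad \sum_{u=1}^N(a^1_{u,k}+m^1_{u,k})\equiv\wp(s_{k-1})+\wp(s_k)\pmod 2.
\end{equation}
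These conditions determine $s_k$ from $s_{k-1}$, so at most one path from $s$ to $t$ carries $\Ad$ to $\Md$. If there is none, put $W_{s,t}(\Ad,\Md)=0$. Otherwise put
\[
W_{s,t}(\Ad,\Md)=\prod_{l,k}w_{l,k},
\]
where the \emph{weight} $w_{l,k}$ of the cell $(l,k)$ is read from Table 1 with
\[
i=|s_{k-1}|,\qquad j=|s_k|,\qquad a=a_{l,k},\qquad \ve=(-1)^{\wp(s_{k-1})+\sum_{u<l}(a^1_{u,k}+m^1_{u,k})}.
\]
\end{defn}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|l|c|c|c|c|}
\multicolumn{6}{c}{{\bf Table 1.} The weight $w_{l,k}$ for the four values of $(a^1_{l,k},m^1_{l,k})$}\\ \hline
&position of $l$&$(0,0)$&$(1,1)$&$(0,1)$&$(1,0)$\\ \hline
1&$l<\min(i,j)$&$q^a$&$\ve q^a$&$0$&$0$\\
2&$l>\max(i,j)$&$1$&$\ve$&$0$&$0$\\ \hline
3&$l=i=j$, $s_{k-1}=i$&$q^a$&$q^a$&$0$&$0$\\
4&$l=i=j$, $s_{k-1}=\bar i$&$1$&$-1$&$\eta$&$-\eta\qn a_{q^2}$\\ \hline
5&$l=j<i$&$\eta q^{a-1}$&$\ve\eta q^{a-1}$&$0$&$\ve\eta q^{2a-2}$\\
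6&$j<l<i$&$q^a$&$\ve q^{a-1}$&$0$&$\ve q^{a-1}(q^a-1)$\\
7&$j<i=l$&$\qn{a+1}$&$\qn a$&$1$&$-\eta\langle a\rangle$\\ \hline
8&$l=i<j$&$\qn{a+1}$&$-\qn a$&$1$&$\eta\langle a\rangle$\\
9&$i<l<j$&$1$&$\ve q$&$0$&$q^a-1$\\
10&$i<j=l$&$\ve\eta$&$\eta q$&$0$&$\ve\eta$\\ \hline
\end{tabular}
\end{center}
\medskip

Drawn on the matrix, the path enters column $k$ in row $i$ and leaves it in row $j$. It descends while its letters are barred, and ascends once they are unbarred.

\begin{rem}\label{turn}
Suppose that $W_{s,t}(\Ad,\Md)\ne0$ and that the path turns in column $k$. Then $a_{j,k}>0$ and $\eta$ divides $w_{j,k}$, where $j=|s_k|$. Indeed, if $i\ne j$, then $a_{j,k}=m_{j,k}+1$, and line 5 or line 10 applies. If $i=j$, then \eqref{carry} forces the cell $(j,k)$ to change parity, and line 4 applies.
\end{rem}

\begin{thm}\label{path}
For every $N\times n$ pair $\Ad$ and all letters $s,t$,
\[
L_{s,t}(T_\Ad)=\sum_\Md W_{s,t}(\Ad,\Md)\,T_\Md.
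\]
\end{thm}

\begin{proof}
By \eqref{TA} and Lemma \ref{Lprop}(2), the left hand side is a sum over paths, in which $L_{s_{k-1},s_k}$ is applied to the $k$th column. So we may assume that there is one column and that $s\preceq t$. Write $T_\Ad=g_1\cdots g_N$ with $g_l=g_l(a_l,\alpha_l)$. Put $i=|s|$, $j=|t|$ and $h=\min(i,j)$. By \eqref{interval} and Lemma \ref{Lprop},
\[
L_{s,t}(T_\Ad)=L_{s,s}(g_1\cdots g_{h-1})\,L_{s,t}(g_h\cdots g_N),
\]
and the first factor gives line 1. If $i\ge j$, then Lemma \ref{Lprop}(3) shows that the second factor is
\begin{equation}\label{second}
L_{s,t}(g_j)\,L_{t,t}(g_{j+1}\cdots g_N).
\end{equation}

\smallskip\noindent{\bf Case 1 ($i=j$).} Either $s=t$ or $(s,t)=(\bar j,j)$. By Lemmas \ref{Lprop}(4) and \ref{up}, $L_{s,t}(g_j)$ gives lines 3 and 4. The parity of the cell changes exactly when $s\ne t$, as \eqref{carry} requires. In the rows below, $\ve=(-1)^{\wp(t)}$, so the second factor of \eqref{second} gives line 2.

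\smallskip\noindent{\bf Case 2 ($i>j$).} Here $t=j$, and \eqref{second} equals $L_{s,j}(g_j)\,g_{j+1}\cdots g_N$. Lemma \ref{up} gives line 5 and leaves an extra factor $v_i^\sigma$ in each term. Move this factor past $g_{j+1},\dots,g_{i-1}$ by Lemma \ref{rel}(2). Its parity, initially $\wp(s)$, changes exactly when the parity of a cell changes. Hence $(-1)^\sigma=\ve$ whenever it arrives at a row, and we obtain line 6.

Finally, absorb the factor into $g_i$ by Lemma \ref{rel}(1). This gives line 7. The parity in row $i$ changes exactly when the arriving factor is odd, which is the congruence in \eqref{carry}. The remaining rows are unchanged and have $\ve=1$, in agreement with line 2.

\smallskip\noindent{\bf Case 3 ($i<j$).} Here $s=\bar i$, and $s$ is the only letter of index $i$ between $s$ and $t$. With $u=g_{i+1}\cdots g_N$, Lemmas \ref{Lprop} and \ref{down}(1) give
\[
L_{s,t}(g_iu)=(-1)^{\alpha_i}g_iL_{\bar i,t}(u)=(-1)^{\alpha_i}\eta\,(\xi_ig_i\nabla^0u+y_ig_i\nabla^1u).
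\]
Apart from the factor $\eta$, Lemma \ref{rel}(1) turns this into line 8. Now move $\nabla^\sigma$ past $g_{i+1},\dots,g_{j-1}$ by Lemma \ref{down}(2). Again $(-1)^\sigma=\ve$ on arrival at each row, and we obtain line 9.

Lemma \ref{down}(3), together with the factor $\eta$, gives line 10. The parity in row $j$ changes exactly when $\sigma\ne\wp(t)$, which is the congruence in \eqref{carry}. The sign $(-1)^{\tau\wp(w)}$ in that lemma gives line 2.

\smallskip
In all three cases, a term with a negative entry $m^0_l$ vanishes, because $y_l^{(a)}=0$ for $a<0$.
\end{proof}

\section{Multiplication formulas in $\Q$}

For $\la\in\Lambda(n,r)$ with $\la_j>0$, let
\[
X^0_{i,j}(\la)=(\la-E_{j,j}+E_{i,j}|O),\qquad X^1_{i,j}(\la)=(\la-E_{j,j}|E_{i,j}).
\]
Those with $|i-j|\le1$ will be called \emph{generators}. They are the six families considered in \cite{DGLW1}. The pair $X^0_{j,j}(\la)=(\la|O)$ labels the projection onto $x_\la\HC$. All the other generators are covered by the next theorem, in which $N=n$.

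\begin{thm}\label{main1}
Let $\Ad\in\Mnr$ and $\la=\ro(A)$. Let $\Xd,s,t,\kappa$ be given by any line of the following list:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\Xd&s&t&\kappa\\ \hline
X^1_{h,h}(\la)&\bar h&h&q^{\widetilde\la_{h-1}}\\
X^1_{h,h+1}(\la)&\bar h&h+1&q^{\widetilde\la_{h-1}}\\
X^1_{i,j}(\la),\ i>j&\bar i&j&q^{\widetilde\la_j-1}\\
X^0_{i,j}(\la),\ i>j&i&j&q^{\widetilde\la_j-1}\\
X^0_{h,h+1}(\la)&\bar h&\overline{h+1}&-(-1)^{\wp(\Ad)}q^{\widetilde\la_{h-1}}
\end{array}
\]
Then, in $\Q$,
\begin{equation}\label{MF}
\phi_\Xd\phi_\Ad=\sum_{\Md\in\Mnr}\frac{W_{s,t}(\Ad,\Md)}{\eta\,\kappa}\,\phi_\Md.
\end{equation}
\end{thm}

\begin{proof}
Let $j=|t|$. We apply $L_{s,t}$ to $x_\la=y_1^{(\la_1)}\otimes\cdots\otimes y_n^{(\la_n)}$. In each line of the list, $s\prec e\preceq t$ implies $|e|\ge j$. Hence, by Lemma \ref{Lprop}, only one term survives: $L_{s,s}$ acts on the factors before the $j$th, $L_{s,t}$ on the $j$th, and $L_{t,t}$ on the rest.

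The earlier factors contribute $q^{\widetilde\la_{j-1}}$ in the third and fourth lines, and $q^{\widetilde\la_{h-1}}$ in the others. The later factors contribute $1$. By Lemmas \ref{up} and \ref{down}(1), the $j$th factor becomes, in the five lines respectively,
\[
\eta\,g_h(\la_h,1),\quad \eta\,\xi_hy_j^{(\la_j-1)},\quad \eta q^{\la_j-1}y_j^{(\la_j-1)}\xi_i,\quad \eta q^{\la_j-1}y_j^{(\la_j-1)}y_i,\quad -\eta\,y_hy_j^{(\la_j-1)}.
\]
By \eqref{TA}, this says that $L_{s,t}(x_\la)=(-1)^{\wp(t)\wp(\Ad)}\eta\kappa\,T_\Xd$.

Now $T_\Ad=x_\la h'$ for some $h'\in\HC$ of parity $\wp(\Ad)$. So Lemma \ref{Lprop}(1) gives
\[
L_{s,t}(T_\Ad)=\eta\kappa\,T_\Xd h'=\eta\kappa\,\phi_\Xd(T_\Ad).
\]
The result follows from Theorem \ref{path} and \eqref{gamma}.
\end{proof}

Every path in \eqref{MF} turns at least once. By Remark \ref{turn}, $\eta$ cancels against a single cell weight, so the formula can be used over any ground ring. For the even generators, \eqref{MF} is a restatement of \cite[Th.~5.3]{DGLW1}.

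We now let both factors be arbitrary. For this we take $N=2n$, and move the entries of $\Ad$ from the upper $n$ rows to the lower $n$ rows, one unit at a time. Given $\Bd\in\Mnr$, visit its cells in column order. At the cell $(i,j)$, write down $b^0_{i,j}$ copies of $(n+i,\,j)$, followed by $b^1_{i,j}$ copies of $(\overline{n+i},\,j)$. Denote the resulting sequence by $(e_1,j_1),\dots,(e_r,j_r)$.

\begin{thm}\label{main2}
Let $\Ad,\Bd,\Md\in\Mnr$ with $\co(B)=\ro(A)$. Then
\begin{equation}\label{general}
\gamma^\Md_{\Bd,\Ad}=\frac1{\eta^r\,q^{r(r-1)/2}\prod_{i,j}\qn{b^0_{i,j}}!}\ \sum\ \prod_{f=1}^rW_{e_f,j_f}(C^\star_f,C^\star_{f-1}).
\end{equation}
The sum is over all sequences $C^\star_0,\dots,C^\star_r$ of $2n\times n$ pairs with column sums $\co(A)$ such that $C^\star_r$ is $\Ad$ with $n$ zero rows added below, and $C^\star_0$ is $\Md$ with $n$ zero rows added above.
\end{thm}

\begin{proof}
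Let $\la=\ro(A)$, and let $D$ be the denominator in \eqref{general}. On words in the letters of index at most $n$, let $\iota$ be the map which adds $n$ to every index. By Lemma \ref{action}, $\iota$ commutes with the Hecke--Clifford action, and so it respects products in $\Gamma$. Put
\[
P=L_{e_1,j_1}\circ L_{e_2,j_2}\circ\cdots\circ L_{e_r,j_r}.
\]
We claim that $P(x_\la)=D\,\iota(T_\Bd)$.

Let $j\le n<|e|$, $m\geq1$ and $u=y_1^{(\la_1)}\otimes\cdots\otimes y_{j-1}^{(\la_{j-1})}$. Let $w\in\Gamma_{>n}$, and let $w'$ be any tensor in the letters of index greater than $n$. By \eqref{interval} and Lemmas \ref{Lprop} and \ref{up},
\begin{align*}
L_{e,j}\big(u\otimes y_j^{(m)}w\otimes w'\big)&=L_{e,e}(u)\otimes L_{e,j}(y_j^{(m)})L_{j,j}(w)\otimes L_{j,j}(w')\\
&=\eta\,q^{\widetilde\la_{j-1}+m-1}\,u\otimes y_j^{(m-1)}v_ew\otimes w'.
\end{align*}
Apply this successively for $f=r,r-1,\dots,1$, starting from $x_\la$. At step $f$ we have $\widetilde\la_{j-1}+m=f$, so the scalars multiply to $\eta^rq^{r(r-1)/2}$. At the end, the $j$th tensor factor is
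\[
y_{n+1}^{b^0_{1,j}}\xi_{n+1}^{b^1_{1,j}}\cdots y_{2n}^{b^0_{n,j}}\xi_{2n}^{b^1_{n,j}}.
\]
The claim now follows from \eqref{TA}.

The letters $j_f$ are unbarred, so $P$ is $\HC$-linear by Lemma \ref{Lprop}(1). Hence $P=D\,\iota\circ\phi_\Bd$ on $x_\la\HC$, and \eqref{gamma} gives
\[
P(T_\Ad)=D\sum_\Md\gamma^\Md_{\Bd,\Ad}\,\iota(T_\Md).
\]
Expand the left hand side by applying Theorem \ref{path} $r$ times, and compare coefficients.
\end{proof}

\begin{rem}
Unlike \eqref{MF}, the sum \eqref{general} may involve cancellation. The factor $\eta^r$ divides each summand. The factorials are only asserted to divide the whole sum, so this division should be made in $\sZ$ before $q$ is specialised.
\end{rem}

\section{Some special cases}

By \cite[Th.~4.6]{DGLW1}, a matrix $A$ satisfies the SDP condition on the $h$th row if and only if
\begin{equation}\label{sdp}
a_{h,k}\,a_{i,l}=0\qquad\text{whenever }i>h\text{ and }l<k.
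\end{equation}
Let $\theta_{h,k}$ be the number of odd cells of $\Ad$ which precede $(h,k)$ in column order. As usual, $\phi_\Md=0$ if $\Md\notin\Mnr$.

\begin{cor}\label{SDP}
Let $\Ad\in\Mnr$ and $\la=\ro(A)$, with $\la_h>0$. Then
\[
\phi_{X^1_{h,h}(\la)}\phi_\Ad=\sum_{k=1}^n(-1)^{\theta_{h,k}}q^{\sum_{u>k}a_{h,u}}\Big(\phi_{(A^0-E_{h,k}|A^1+E_{h,k})}-\qn{a_{h,k}}_{q^2}\phi_{(A^0+E_{h,k}|A^1-E_{h,k})}\Big)+\mathcal T,
\]
where the tail $\mathcal T$ is the part of \eqref{MF} coming from paths with at least two turns. The tail is divisible by $q-1$. It is zero if and only if $A$ satisfies the SDP condition on the $h$th row.
\end{cor}

\begin{proof}
Consider the path whose only turn is in column $k$. Each odd cell before $(h,k)$ contributes a sign. The rows above $h$ contribute $\kappa$, and each cell $(h,u)$ with $u>k$ contributes $q^{a_{h,u}}$. Line 4 at $(h,k)$ now gives the displayed sum. The divisibility of $\mathcal T$ follows from Remark \ref{turn}.

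If a path from $\bar h$ to $h$ has at least two turns, then its first turn ends at an index $i>h$ and its last turn ends at $h$. By Remark \ref{turn}, it contributes nothing when \eqref{sdp} holds.

Conversely, suppose that $a_{h,k}a_{i,l}>0$ with $i>h$ and $l<k$. Take the path which turns to $\bar i$ in column $l$ and to $h$ in column $k$. Define $M$ by \eqref{carry}, and put $m^1_{i,l}=m^1_{h,k}=0$. Choose $m^1_{h,l}$ and $m^1_{i,k}$ so that the congruences in \eqref{carry} hold, keeping all other parities as in $\Ad$. Then $\Md\in\Mnr$, and every cell weight is nonzero. No other path carries $\Ad$ to $\Md$, so $\mathcal T\ne0$.
\end{proof}

The displayed sum is the head found in \cite[Th.~6.2]{DGLW1}, where the ``if'' part is also proved.

\begin{exam}
Let $n=2$, $\Ad=(\mu+E_{2,1}|O)$ and $\Xd=(\mu|E_{1,2})$. There are three paths from $\bar1$ to $2$, with $s_1=\bar1$, $\bar2$ or $2$. They give, in this order, the three terms of
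\[
\phi_\Xd\phi_\Ad=\phi_{(\mu-E_{2,2}+E_{2,1}|E_{1,2})}-\eta\qn{\mu_1+1}\phi_{(\mu+E_{1,1}-E_{2,2}|E_{2,2})}+q^{\mu_2}\phi_{(\mu|E_{1,1})}.
\]
This agrees with the direct calculation in \cite[Prop.~7.1(1)]{DGLW1}.
\end{exam}

\begin{exam}
Let $r=n$ and $\la=(1,\dots,1)$. Let $\Ad=(A|O)$, where $A$ is the antidiagonal permutation matrix. A contributing path from $\bar1$ to $1$ turns in column $n$ and in an arbitrary subset of the other columns. The indices reached at successive turns decrease, so only the first letter reached can be barred. Each nonempty subset therefore gives two paths, and by \eqref{LV} each path gives one nonzero term.

Hence $\phi_{X^1_{1,1}(\la)}\phi_\Ad$ has exactly $2^n-1$ terms. A product with an even generator has at most $3n$ terms by \cite[Th.~5.3]{DGLW1}. So the odd formulas cannot have a bounded number of terms for each column, as the even ones do.
\end{exam}

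\section{An application: the stabilisation property}

Let $\widetilde M_n$ be defined like the set of $n\times n$ pairs, except that the diagonal entries of $A^0$ may be arbitrary integers. Definition \ref{weight} makes sense on $\widetilde M_n$, and the generators $X^\sigma_{i,j}(\la)$ are now defined for all $\la\in\ZZ^n$. Put ${}_p\Ad=(A^0+pI|A^1)$ and $\mathcal R=\mathbb Q(q)[z,z^{-1}]$.

Call $\Bd\in\widetilde M_n$ \emph{stable} if, for every $\Ad\in\widetilde M_n$ with $\ro(A)=\co(B)$, there are elements $G^\Md_{\Bd,\Ad}(z)\in\mathcal R$, almost all zero, such that
\begin{equation}\label{stable}
\phi_{{}_p\Bd}\,\phi_{{}_p\Ad}=\sum_{\Md\in\widetilde M_n}G^\Md_{\Bd,\Ad}(q^p)\,\phi_{{}_p\Md}\qquad\text{for all large }p.
\end{equation}
These elements are then unique.

The generators are stable. This is clear for $(\la|O)$. For the others it follows from Theorem \ref{main1}, because the conditions \eqref{carry} do not depend on $p$, each entry of Table 1 is a polynomial in $q^a$ over $\mathbb Q(q)$, and $\kappa$ is a signed monomial in $q$ and $q^p$. Setting $z=1$ gives back the coefficients in \eqref{MF}.

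To pass from generators to all of $\widetilde M_n$, we adapt the induction of \cite{BLM}. For each non-diagonal base matrix $B$, fix a \emph{pivot} as follows. If $B$ has a nonzero cell above the diagonal, take such a cell as far to the right as possible. Otherwise take a nonzero cell below the diagonal as far to the left as possible. Put
\[
\|B\|=\sum_{l,k}b_{l,k}(l-k)^2,\qquad \hgt(\Bd)=\big(\|B\|,\ |B^1|,\ 1-b^1_{\mathrm{pivot}}\big)\in\NN^3,
\]
where the last entry is $0$ if $B$ is diagonal. We compare heights lexicographically.

\begin{lem}\label{triangular}
Suppose that $\Bd\in\widetilde M_n$ is not of the form $(\la|O)$. Then there are a generator $\Xd$ and an element $\Cd\in\widetilde M_n$ with $\hgt(\Cd)<\hgt(\Bd)$ such that $G^\Bd_{\Xd,\Cd}$ is a unit of $\mathcal R$, and $\hgt(\Md)<\hgt(\Bd)$ for every other $\Md$ with $G^\Md_{\Xd,\Cd}\ne0$.
\end{lem}

\begin{proof}
If $B$ is diagonal, choose $h$ with $b^1_{h,h}=1$. Take $\Cd=(B^0+E_{h,h}|B^1-E_{h,h})$ and $\Xd=X^1_{h,h}(\ro(C))$. Corollary \ref{SDP} gives $\phi_{{}_p\Xd}\phi_{{}_p\Cd}=\pm\phi_{{}_p\Bd}$.

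Otherwise let $(h,k)$ be the pivot and $\sigma=b^1_{h,k}$. Put $h'=h+1$ if $h<k$, and $h'=h-1$ if $h>k$. Obtain $\Cd$ from $\Bd$ by subtracting $1$ from $b^\sigma_{h,k}$ and adding $1$ to $b^0_{h',k}$. Then $\|C\|<\|B\|$, and the cell $(h,k)$ of $\Cd$ is even. Let $\Xd=X^\sigma_{h,h'}(\ro(C))$, with $s,t$ as in Theorem \ref{main1}.

Suppose that $G^\Md_{\Xd,\Cd}\neq0$, and let $(s_u)$ be the path carrying $\Cd$ to $\Md$. By \eqref{carry},
\begin{equation}\label{norm}
\|M\|=\|C\|+\sum_{u=1}^n\big((|s_{u-1}|-u)^2-(|s_u|-u)^2\big)=K-2\sum_{u=1}^{n-1}|s_u|,
\end{equation}
where $K$ does not depend on the path. We apply Remark \ref{turn} to ${}_p\Cd$ for a suitable large $p$.

\smallskip\noindent{\bf Case 1 ($h<k$).} By the choice of pivot, row $h'$ of ${}_pC$ vanishes to the right of column $k$. The last turn therefore occurs no later than column $k$, and $s_u=t$ for $u\ge k$. For $u<k$ we have $|s_u|\ge h$, with equality only if $s_u=s$.

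\smallskip\noindent{\bf Case 2 ($h>k$).} The rows $h',\dots,n$ of ${}_pC$ vanish to the left of column $k$. By \eqref{interval} there is no turn before column $k$, so $s_u=s$ for $u<k$. For $u\ge k$ we have $|s_u|\ge h'$, with equality only if $s_u=t$.

\smallskip
The path whose only turn is in column $k$ gives $M=B$. In both cases, \eqref{norm} shows that every other path gives $\|M\|<\|B\|$. For the path with one turn, $M^1$ and $C^1$ can differ only at $(h,k)$ and $(h',k)$, and the number of differences is congruent to $\sigma$ modulo $2$.

If the parity at $(h',k)$ is unchanged, then $\Md=\Bd$. By Table 1, $G^\Bd_{\Xd,\Cd}$ is a signed monomial in $q$ and $z$, multiplied by $\qn{b_{h,k}}$ when $\sigma=0$. This is a unit of $\mathcal R$.

Otherwise the parity at $(h',k)$ changes from $1$ to $0$, and $m^1_{h,k}=1-\sigma$. If $\sigma=1$, then $|M^1|=|B^1|-2$. If $\sigma=0$, then $|M^1|=|B^1|$ and the pivot has become odd. Either way $\hgt(\Md)<\hgt(\Bd)$.
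\end{proof}

\begin{thm}\label{main3}
{\rm(1)} Every $\Bd\in\widetilde M_n$ is stable, and all the values $G^\Md_{\Bd,\Ad}(1)$ lie in $\sZ$.

{\rm(2)} Let $\mathcal K(n)$ be the free $\sZ$-module with basis $\{\Phi_\Ad\mid\Ad\in\widetilde M_n\}$. Define
\[
\Phi_\Bd\Phi_\Ad=\sum_\Md G^\Md_{\Bd,\Ad}(1)\,\Phi_\Md\quad\text{if }\co(B)=\ro(A),
\]
and $\Phi_\Bd\Phi_\Ad=0$ otherwise. Then $\mathcal K(n)$ is an associative superalgebra without identity. The formulas \eqref{MF} hold in it, with $\Md$ running over $\widetilde M_n$.

{\rm(3)} Let $\zeta_r:\mathcal K(n)\to\Q$ be the linear map sending $\Phi_\Ad$ to $\phi_\Ad$ if $\Ad\in\Mnr$, and to $0$ otherwise. Then $\zeta_r$ is a surjective homomorphism of superalgebras.
\end{thm}

\begin{proof}
(1) We use induction on the height, starting with the pairs $(\la|O)$. With the notation of Lemma \ref{triangular}, we have for large $p$
\[
\phi_{{}_p\Bd}=G^\Bd_{\Xd,\Cd}(q^p)^{-1}\Big(\phi_{{}_p\Xd}\,\phi_{{}_p\Cd}-\sum_{\Md\ne\Bd}G^\Md_{\Xd,\Cd}(q^p)\,\phi_{{}_p\Md}\Big).
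\]
Here $\Xd$, $\Cd$ and the $\Md$ which occur are stable. Multiplying on the right by $\phi_{{}_p\Ad}$ shows that $\Bd$ is stable.

Let $G=G^\Md_{\Bd,\Ad}$, and let $E$ be the set of exponents of $z$ in $G$. The sequence $(G(q^p))_{p\in\ZZ}$ satisfies the linear recurrence with characteristic polynomial $\prod_{e\in E}(Y-q^e)\in\sZ[Y]$. The constant term of this polynomial is a unit of $\sZ$, and $G(q^p)\in\sZ$ for large $p$. Running the recurrence backwards gives $G(1)\in\sZ$.

(2) Associativity of the queer $q$-Schur superalgebras gives identities among the $G$'s at $z=q^p$ for all large $p$. They therefore hold in $\mathcal R$, and in particular at $z=1$. The statements about the grading and about \eqref{MF} follow in the same way.

(3) Surjectivity and compatibility with the grading are clear. To prove multiplicativity, we may extend scalars to $\mathbb Q(q)$. A unit of $\mathcal R$ is nonzero at $z=1$, so Lemma \ref{triangular} shows that the $\Phi_\Xd$, with $\Xd$ a generator, then generate the algebra. It is therefore enough to prove
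\[
\zeta_r(\Phi_\Xd\Phi_\Ad)=\zeta_r(\Phi_\Xd)\zeta_r(\Phi_\Ad)
\]
for a generator $\Xd=X^\sigma_{i,j}(\la)$, where $\la=\ro(A)$ and $|A|=r$. This is clear for $\Xd=(\la|O)$, so we exclude that case.

Suppose first that $\Ad\in\Mnr$. If $\la_j>0$, the equality is Theorem \ref{main1}. If $\la_j=0$, then $\zeta_r(\Phi_\Xd)=0$. The left hand side also vanishes, by Remark \ref{turn} applied to the last turn of a path.

Suppose now that $a^0_{l,l}<0$ for some $l$. We must show that $W_{s,t}(\Ad,\Md)=0$ whenever $m^0_{l,l}\ge0$. Put $a^0=a^0_{l,l}$. The nonzero entries of Table 1 for which $m^0_{l,l}>a^0$ are the following.
\begin{itemize}
\item The entries $(0,0)$ and $(1,1)$ in lines 7 and 8. Here $m^0_{l,l}=a^0+1$, and the weight is $\pm\qn{a^0+1}$.
\item The entries $(1,0)$ in lines 4, 6 and 9. Here $m^0_{l,l}=a^0+1=a$, and the weight vanishes when $a=0$.
\item The entries $(1,0)$ in lines 7 and 8. Here $m^0_{l,l}=a^0+2$, and the weight $\pm\eta\langle a^0+1\rangle$ vanishes when $a^0\in\{-1,-2\}$.
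\end{itemize}
In each case $a^0<0\le m^0_{l,l}$ forces $w_{l,l}=0$, as required.
\end{proof}

\begin{rem}
The superalgebra $\mathcal K(n)$ is the queer counterpart of the algebra constructed by stabilisation in \cite{BLM}. We do not compare it here with the modified quantum queer superalgebra presented by generators and relations in \cite{FS}.
\end{rem}

\begin{thebibliography}{DGLW2}

\bibitem[BLM]{BLM} A. A. Beilinson, G. Lusztig and R. MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. {\bf 61} (1990), 655--677.

\bibitem[BW]{BW} A. Borodin and M. Wheeler, \emph{Coloured stochastic vertex models and their spectral theory}, arXiv:1808.01866.

\bibitem[BDK]{BDK} G. C. Brown, N. J. Davidson and J. R. Kujawa, \emph{Quantum webs of type Q}, arXiv:2001.00663.

\bibitem[Br]{Br} J. Brundan, \emph{The $q$-Schur category and polynomial tilting modules for quantum $GL_n$}, arXiv:2407.07228.

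\bibitem[CW]{CW} Z. Chang and Y. Wang, \emph{Howe duality for quantum queer superalgebras}, arXiv:1805.04809.

\bibitem[CLZ]{CLZ} J. Chen, Z. Li and H. Zhu, \emph{Quantum queer superalgebra and its integral form}, arXiv:2509.24265.

\bibitem[DGLW1]{DGLW1} J. Du, H. Gu, Z. Li and J. Wan, \emph{Some multiplication formulas in queer $q$-Schur superalgebras}, arXiv:2308.02112.

\bibitem[DGLW2]{DGLW2} J. Du, H. Gu, Z. Li and J. Wan, \emph{Constructing the quantum queer supergroup using Hecke--Clifford superalgebras}, arXiv:2411.14764.

\bibitem[DGZ]{DGZ} J. Du, H. Gu and Z. Zhou, \emph{Multiplication formulas and semisimplicity for $q$-Schur superalgebras}, Nagoya Math. J. {\bf 237} (2020), 98--126.

\bibitem[DLZ]{DLZ} J. Du, Y. Lin and Z. Zhou, \emph{Quantum queer supergroups via $\upsilon$-differential operators}, arXiv:2010.16002.

\bibitem[DW]{DW} J. Du and J. Wan, \emph{The queer $q$-Schur superalgebra}, J. Aust. Math. Soc. {\bf 105} (2018), 316--346.

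\bibitem[FS]{FS} Q. Fu and C. Sun, \emph{Presenting integral queer Schur superalgebras}, arXiv:2612.15976.

\bibitem[GLL]{GLL} H. Gu, Z. Li and Y. Lin, \emph{The integral Schur--Weyl--Sergeev duality}, J. Pure Appl. Algebra {\bf 226} (2022).

\bibitem[Li]{Li} Z. Li, \emph{The regular representation of the twisted queer $q$-Schur superalgebra}, arXiv:2505.10301.

\bibitem[Ol]{Ol} G. I. Olshanski, \emph{Quantized universal enveloping superalgebra of type $Q$ and a super-extension of the Hecke algebra}, Lett. Math. Phys. {\bf 24} (1992), 93--102.

\bibitem[Ro]{Ro} M. Rosso, \emph{Quantum groups and quantum shuffles}, Invent. Math. {\bf 133} (1998), 399--416.

\end{thebibliography}

\end{document}
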